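# CENTERS OF THE BGG CATEGORIES FOR $\mathfrak{gl}(n|m)$ AND $\mathfrak{osp}(2m+1|2n)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** It is shown that the center of the category $\mathcal O$ of modules with integer weights over $\mathfrak{gl}(n|m)$ or $\mathfrak{osp}(2m+1|2n)$ is a completion of the center of the universal enveloping algebra. The centers of finite truncations of all blocks are described by explicit congruences. Bases of these centers are constructed from supersymmetric Schur functions, and their graded dimensions are found.

## 0. Introduction

The center of an abelian category is the algebra of endomorphisms of its identity functor. If $\mathcal O$ is the BGG category of a Lie algebra or superalgebra $\mathfrak g$, then the center $\mathrm Z(\mathfrak g)$ of the enveloping algebra acts on every object, which gives a homomorphism
$$\mathrm Z(\mathfrak g)\to \mathrm Z(\mathcal O).\tag{0.1}$$
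For a semisimple Lie algebra, Soergel's Endomorphismensatz [16] implies that $\mathrm Z(\mathfrak g)$ maps onto the center of each block. The center of an integral block is the cohomology ring of a partial flag variety, and its dimension is the number of Verma modules in the block. Parabolic blocks for $\mathfrak{gl}(N)$ were treated by Brundan [3] and Stroppel [17], and deformed blocks by Fiebig [10].

An atypical block for a Lie superalgebra contains infinitely many Verma modules. Soergel's commutative algebra is replaced by the endomorphism algebra of an infinite family of projective-injective modules, which is noncommutative in general. Brundan and Goodwin [4] raised the problem of finding a super-analogue of the Endomorphismensatz. An analogue of Soergel's functor is also available in the orthosymplectic case [6].

In this paper we solve the part of this problem which concerns the center, for all blocks with integer weights over $\mathfrak{gl}(n|m)$ and $\mathfrak{osp}(2m+1|2n)$. We prove that
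$$\mathrm Z(\mathcal O)=\varprojlim_{M\in\mathcal O}\ \mathrm Z(\mathfrak g)/\operatorname{Ann}_{\mathrm Z(\mathfrak g)}M\tag{0.2}$$
(Theorem 6.2), and we compute this algebra (Theorem 6.1). The completion cannot be omitted.

The closest earlier results concern the general linear case. Brundan, Losev and Webster [5] identified finite subquotients of $\mathcal O$ with parabolic blocks for general linear Lie algebras, so that [3] applies to these subquotients. Hirota [12] computed centers of truncated arc algebras. Central elements are approximated on finite sets of objects in [18, Section 4.5], for one-parameter lifts of projective $\mathfrak{gl}(m|n)$-modules labelled by weight diagrams. We know of no previous description of the centers of atypical blocks of $\mathcal O$ for $\mathfrak{osp}(2m+1|2n)$ in arbitrary rank. Our proof treats both families together and uses neither [3] nor the irreducible characters.

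First, we order the weights by their distance from a fixed boundary and find the leading part of the Verma flag of a projective-injective module (Section 2).

Next, we show that $\mathrm Z(\mathfrak g)$ generates a ring defined by congruences along even and odd roots (Section 3). We use the vanishing and factorization of supersymmetric Schur functions [2], in a triangularity argument of the kind applied to interpolation polynomials in [15] and [13, Section 4].

Then, following the deformation method of [10, 16], we identify this ring with a deformed center (Section 4).

Finally, we bound the dimension of the undeformed center (Section 5). This is the main step: it shows that no new central elements appear under specialization.

We do not treat non-integer weights or $\mathfrak{osp}(2m|2n)$, and we describe only the centers of the endomorphism algebras mentioned above.

## 1. Projective-injective modules

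Let $m\ge1$ and $n\ge0$. We refer to $\mathfrak g=\mathfrak{gl}(n|m)$ and $\mathfrak g=\mathfrak{osp}(2m+1|2n)$ as the *cases* $\mathfrak{gl}$ and $\mathfrak{osp}$. Choose the usual orthogonal basis $\delta_1,\dots,\delta_n,\varepsilon_1,\dots,\varepsilon_m$ of $\mathfrak h^*$, with $(\delta_j,\delta_j)=1$ and $(\varepsilon_i,\varepsilon_i)=-1$. The simple roots of the Borel subalgebra $\mathfrak b$ are the differences of consecutive basis vectors, together with $\varepsilon_m$ in the case $\mathfrak{osp}$. In the two cases we put, respectively,
$$\rho=\sum_j(n-j)\delta_j+\sum_i(1-i)\varepsilon_i,\qquad \rho=\sum_j\bigl(n-j-m+\tfrac12\bigr)\delta_j+\sum_i\bigl(m-i+\tfrac12\bigr)\varepsilon_i .$$
Let $W$ be the Weyl group of $\mathfrak g_{\bar0}$.

The category $\mathcal O$ consists of the finitely generated, $\mathfrak h$-semisimple, locally $\mathfrak b$-finite modules whose weights have integer coordinates. The parity of a weight space is fixed to be the sum of the $\delta$-coordinates modulo 2. This category has a duality $\vee$ fixing the simple modules, and it has enough projectives.

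Let $\Delta(\lambda)$ be the Verma module with highest weight $\lambda-\rho$. Let $L(\lambda)$ be its simple quotient and $P(\lambda)$ the projective cover of $L(\lambda)$. The module $P(\lambda)$ has a Verma flag, and
$$(P(\lambda):\Delta(\mu))=[\Delta(\mu):L(\lambda)];$$
see [8, 14] for these facts.

We write $\lambda=(b\,|\,a)$, where $b_j=(\lambda,\delta_j)$ and $a_i=(\lambda,\varepsilon_i)$ are the *entries* of $\lambda$. They lie in $\mathbb Z$ in the case $\mathfrak{gl}$ and in $\frac12+\mathbb Z$ in the case $\mathfrak{osp}$. By the Harish-Chandra theorem [14, Chapter 13], the eigenvalues of $\mathrm Z(\mathfrak g)$ on $\Delta(\lambda)$ form the algebra generated by
$$\sum_i a_i^r-\sum_j b_j^r,\qquad r\ge1,\tag{1.1}$$
where $r$ is even in the case $\mathfrak{osp}$. We call $\lambda$ *antidominant* if $b_1\le\dots\le b_n$ and $a_1\ge\dots\ge a_m$, and if moreover all $b_j<0$ and all $a_i>0$ in the case $\mathfrak{osp}$.

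Let $\alpha$ be a simple root of $\mathfrak g_{\bar0}$. On a simple module the root vector $f_\alpha$ acts either injectively or locally nilpotently. Call a simple module *big* if all the $f_\alpha$ act injectively, and call a module *small* if it has no big composition factors. Tensoring with a finite-dimensional module preserves smallness. Every simple submodule of a module with a Verma flag is big.

The next lemma is known (cf. [5, 7]). We include a proof.

**Lemma 1.1.** (i) *The module $L(\lambda)$ is big if and only if $\lambda$ is antidominant. In this case $[\Delta(w\mu):L(\lambda)]=[\Delta(\mu):L(\lambda)]$ for all $\mu$ and all $w\in W$.*

(ii) *The module $P(\lambda)$ is injective if and only if $\lambda$ is antidominant. In this case $P(\lambda)^\vee\cong P(\lambda)$.*

(iii) *Every module in $\mathcal O$ is a subquotient of a projective-injective module.*

**Proof.** Every simple root $\alpha$ of $\mathfrak g_{\bar0}$ is simple for $\mathfrak b$, except $2\delta_n$ in the case $\mathfrak{osp}$. The odd reflections in $\delta_n-\varepsilon_1,\dots,\delta_n-\varepsilon_m$ make $\delta_n$ simple, and they do not change the characters of Verma modules with given $\rho$-shifted highest weight.

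Hence, if $(\mu,\alpha^\vee)>0$, then $\operatorname{ch}\Delta(\mu)-\operatorname{ch}\Delta(s_\alpha\mu)$ is the character of a parabolic Verma module on which $f_\alpha$ is locally nilpotent. This gives the equality of multiplicities for big modules, and it shows that $L(\mu)$ is small.

Let $\lambda$ be antidominant. In the case $\mathfrak{osp}$ we have $b_n\ne a_i$, so the above odd reflections do not change the shifted highest weight of $L(\lambda)$. For each $\alpha$, therefore, a suitable highest vector generates a simple Verma module over the corresponding $\mathfrak{sl}(2)$ or $\mathfrak{osp}(1|2)$. So $L(\lambda)$ is big, which proves (i).

A big module $L(\lambda)$ has a big simple $\mathfrak g_{\bar0}$-submodule and, by duality, a big simple $\mathfrak g_{\bar0}$-quotient. The projective cover $P_0$ of this quotient is injective in the category $\mathcal O$ for $\mathfrak g_{\bar0}$. Induction from $\mathfrak g_{\bar0}$ agrees with coinduction up to a one-dimensional twist. So the summand $P(\lambda)$ of $\operatorname{Ind}P_0$ is injective.

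Any injective $P(\lambda)$ is isomorphic to some $P(\lambda')^\vee$, and comparison of characters gives $\lambda'=\lambda$. Its socle $L(\lambda)$ is then big. This proves (ii). Finally, a projective module has a big socle, so its injective hull is projective, and (iii) follows. ∎

We shall also use the Shapovalov determinant formula [14, Chapter 10]. Up to a nonzero constant, the determinant of the canonical map $\Delta(\mu)\to\Delta(\mu)^\vee$ in weight $\mu-\rho-\eta$ is
$$\prod_{\alpha,r}\bigl(2(\mu,\alpha)-r(\alpha,\alpha)\bigr)^{\mathbf p(\eta-r\alpha)}\ \prod_\beta(\mu,\beta)^{\mathbf p_\beta(\eta-\beta)}.\tag{1.2}$$
Here $\alpha$ runs over the positive non-isotropic roots such that $\alpha/2$ is not a root, and $r\ge1$, with $r$ odd if $\alpha$ is odd. The root $\beta$ runs over the positive isotropic roots. The function $\mathbf p$ is Kostant's partition function, and $\mathbf p_\beta$ counts the partitions not involving $\beta$.

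## 2. Levels and Verma flags

In the case $\mathfrak{gl}$ fix an integer $N$. Define the *level* of an entry $t$ and the constant $\kappa$ by
$$\operatorname{lev}t=N-t,\ \ \kappa=2\quad(\text{case }\mathfrak{gl}),\qquad\qquad \operatorname{lev}t=|t|-\tfrac12,\ \ \kappa=1\quad(\text{case }\mathfrak{osp}).$$
Let $p_c(\lambda)$ and $q_c(\lambda)$ be the numbers of entries $a_i$ and $b_j$, respectively, of level $c$. These numbers determine the orbit $W\lambda$. By (1.1), giving the central character of $\lambda$ is equivalent to giving the differences $w_c=p_c-q_c$. We denote by $\mathcal O_\chi$ the block with central character $\chi$.

A weight is *admissible* if all its levels are nonnegative. The *height* of an admissible weight is
$$\operatorname{ht}\lambda=\sum_{c\ge\kappa}(c-\kappa+1)\,q_c(\lambda).$$
Its *class* $K(\lambda)$ consists of the admissible weights with the same central character and the same $q_c$ for all $c\ge\kappa$.

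A weight is *basic* if it is admissible and antidominant, and if moreover $p_0q_0=0$ in the case $\mathfrak{gl}$. Each class contains exactly one basic weight. In the case $\mathfrak{osp}$ the classes are the $W$-orbits.

**Lemma 2.1.** (i) *If the Verma flag of a projective-injective module has only admissible weights, then all its indecomposable summands are $P(\nu)$ with $\nu$ basic.*

(ii) *Let $\lambda$ be basic, with all $a_i$ of level $0$. Then the Verma flag of $P(\lambda)$ consists of the $\Delta(\mu)$ with $\mu\in W\lambda$, each taken once.*

**Proof.** (i) The weight $\nu$ is admissible and antidominant. Suppose that we are in the case $\mathfrak{gl}$ and $p_0q_0>0$. Then $b_n=a_1=N$, so the simple root $\beta=\delta_n-\varepsilon_1$ is orthogonal to $\nu$. Hence $L(\nu)$ occurs in $\Delta(\nu+\beta)$, and $\Delta(\nu+\beta)$ occurs in $P(\nu)$. But $\nu+\beta$ is not admissible.

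(ii) In the case $\mathfrak{gl}$ the weights with the central character of $\lambda$ form one orbit. In the case $\mathfrak{osp}$ every such weight $\mu$ satisfies $q_c(\mu)\ge q_c(\lambda)$ for $c\ge1$. If $\Delta(\mu)$ occurs in $P(\lambda)$, then by Lemma 1.1(i) the antidominant conjugate of $\mu$ is $\ge\lambda$. Comparing the sums of the $b$-entries, we get $\sum c\,q_c(\mu)\le\sum c\,q_c(\lambda)$, so $\mu\in W\lambda$. In both cases the multiplicities are given by Lemma 1.1(i). ∎

Let $V$ be the natural module. For $c\ge0$ let $F_c$ be the functor of tensoring with $V$ and projecting to the block in which $w_c$ is decreased by 1 and $w_{c+1}$ is increased by 1. It is exact and preserves projective-injective modules.

The weights of the Verma flag of $F_c\Delta(\mu)$ arise from $\mu$ by one *move*: either one $a_i$ passes from level $c$ to level $c+1$, or one $b_j$ passes from level $c+1$ to level $c$. In the case $\mathfrak{osp}$ the entry keeps its sign. A move of the second kind lowers the height by 1 if $c\ge\kappa-1$. All other moves preserve the height.

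Given a basic weight $\lambda$, define a basic weight $\lambda^0$ by moving all $a_i$ to level 0 and, in the case $\mathfrak{gl}$, moving the $b_j$ of level 0 to level 1. Put $r_c=\#\{i:\operatorname{lev}a_i>c\}$, except that in the case $\mathfrak{gl}$ we add $q_0(\lambda)$ to $r_0$. Set
$$\Phi=\cdots F_2^{r_2}F_1^{r_1}F_0^{r_0},\qquad r=\prod_c r_c!\,.$$

**Proposition 2.2.** *Let $\lambda$ be basic. The Verma flag of $P(\lambda)$ contains each $\Delta(\mu)$ with $\mu\in K(\lambda)$ exactly once. All its other weights are admissible and have smaller height. Moreover, $P(\lambda)^{\oplus r}$ is a direct summand of $\Phi P(\lambda^0)$.*

**Proof.** By Lemma 2.1(ii), the flag of $\Phi P(\lambda^0)$ is indexed by the sequences of moves prescribed by $\Phi$ which start in $W\lambda^0$. A height-preserving sequence ends in $K(\lambda)$. Every other sequence ends at an admissible weight of smaller height.

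Conversely, a weight $\mu\in K(\lambda)$ determines the start of a height-preserving sequence ending at $\mu$. It also determines the set of entries moved by $F_c^{r_c}$, for each $c$. This set has $r_c$ elements; for $c=0$ in the case $\mathfrak{gl}$ this holds because $m-p_0+q_0$ is constant on the class. The order of the moves within each set is arbitrary, so $\Delta(\mu)$ occurs exactly $r$ times.

By Lemma 2.1(i), every indecomposable summand of $\Phi P(\lambda^0)$ is either $P(\lambda)$ or $P(\nu)$ with $\nu$ basic of smaller height. By induction on the height, the flags of the latter do not meet $K(\lambda)$. Since $\Delta(\lambda)$ occurs once in $P(\lambda)$, all the assertions follow. ∎

Fix a central character $\chi$ and an integer $H\ge0$. Let $\Gamma$ be the finite set of admissible weights with central character $\chi$ and height $\le H$. We call
$$B_\Gamma=\operatorname{End}(P_\Gamma),\qquad P_\Gamma=\bigoplus_{\lambda\in\Gamma\text{ basic}}P(\lambda),$$
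a *truncation* of $\mathcal O_\chi$. By Proposition 2.2, the set of weights of the Verma flag of $P_\Gamma$ is exactly $\Gamma$.

## 3. Congruences and supersymmetric Schur functions

Let $R=\mathbb C[[x_1,\dots,x_m,y_1,\dots,y_n]]$, with maximal ideal $\mathfrak m$. The group $W$ acts on the variables $x_i,y_j$ in the same way as on the entries $a_i,b_j$. For a reflection $s\in W$ let $\gamma_s$ be a linear form defining its mirror.

Given a weight $\mu=(b\,|\,a)$, put $\tilde x_i=x_i$ and $\tilde y_j=y_j$ in the case $\mathfrak{gl}$. Put $\tilde x_i=\operatorname{sgn}(a_i)x_i$ and $\tilde y_j=\operatorname{sgn}(b_j)y_j$ in the case $\mathfrak{osp}$. Let $x^{(c)}$ and $y^{(c)}$ be the families of those $\tilde x_i$ and $\tilde y_j$ whose entries have level $c$. All of these depend on $\mu$.

Suppose that $\mu\in\Gamma$ and $\operatorname{lev}a_i=\operatorname{lev}b_j=c\ge\kappa-1$. Then $\mu$ is orthogonal to exactly one root $\beta$ of the form $\delta_j\pm\varepsilon_i$. In one of the weights $\mu\pm\beta$ both entries pass to level $c+1$, and the height increases. Denote the other weight by $\mu^{ij}$; it lies in $\Gamma$. If $c\ge1$, both entries have level $c-1$ in $\mu^{ij}$. If $c=0$, which occurs only in the case $\mathfrak{osp}$, both entries change sign.

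**Definition 3.1.** Let $\mathcal G_\Gamma$ be the $R$-algebra of functions $z:\Gamma\to R$ satisfying
$$z(\mu)\equiv z(s\mu)\pmod{\gamma_s}\tag{3.1}$$
for all reflections $s\in W$, and
$$z(\mu)\equiv z(\mu^{ij})\pmod{\tilde x_i-\tilde y_j}\tag{3.2}$$
whenever $\mu^{ij}$ is defined.

We shall use the standard description of the equivariant cohomology of a partial flag variety [9, 11]. Let $S$ be a polynomial ring on which a Weyl group $\mathcal W$ acts by reflections, and let $\mathcal W'$ be a parabolic subgroup. Then the map $f\otimes g\mapsto(w\mapsto f\cdot wg)$ identifies the free $S$-module $S\otimes_{S^{\mathcal W}}S^{\mathcal W'}$ with the algebra of functions $\mathcal W/\mathcal W'\to S$ satisfying (3.1). This description persists under the flat extension of scalars to $R$.

Let $\Omega\subset\Gamma$ be a $W$-orbit, with numbers $p_c,q_c$. Let $W'$ be the subgroup of $W$ fixing all entries of positive level in a given point of $\Omega$. Let $T'_\Omega$ be the $R$-algebra of functions on $\Omega$ generated by the symmetric polynomials in $x^{(c)}$ and the symmetric polynomials in $y^{(c)}$, for all $c\ge1$.

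The power sums in $x^{(0)}$ and in $y^{(0)}$ also belong to $T'_\Omega$, provided that their degree is even in the case $\mathfrak{osp}$. Indeed, they are obtained by subtraction from $W$-invariant power sums. Hence, with $S=\mathbb C[x,y]$,
$$T'_\Omega\cong R\otimes_{S^W}S^{W'}.\tag{3.3}$$

Define functions on $\Gamma$ by
$$\pi_{c,r}=\sum_{\operatorname{lev}a_i=c}\tilde x_i^{\,r}-\sum_{\operatorname{lev}b_j=c}\tilde y_j^{\,r},\qquad r\ge1.$$
Let $T_\Omega$ be the algebra generated by $T'_\Omega$ and the restrictions of the $\pi_{0,r}$.

**Lemma 3.2.** *The algebra $T_\Omega$ consists of the functions on $\Omega$ satisfying those congruences (3.1), (3.2) in which both weights lie in $\Omega$. In the case $\mathfrak{gl}$ it equals $T'_\Omega$. In the case $\mathfrak{osp}$ it is a free $T'_\Omega$-module of rank $2^{p_0+q_0}$.*

**Proof.** The generators of $T_\Omega$ satisfy the congruences. In the case $\mathfrak{gl}$ we have $\Omega=W/W'$, and the lemma follows from (3.3).

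In the case $\mathfrak{osp}$ put $l=p_0+q_0$ and $(\zeta_1,\dots,\zeta_l)=(x^{(0)},-y^{(0)})$. The odd power sums in $\zeta$ are among the $\pi_{0,r}$, and the even ones lie in $T'_\Omega$. So $T_\Omega$ is generated over $T'_\Omega$ by the symmetric polynomials in $\zeta$.

A fiber of the map $\Omega\to W/W'$ consists of the $2^l$ choices of signs for the entries of level 0. Inside a fiber, changing one sign gives a congruence modulo $\zeta_i$, and changing two signs gives a congruence modulo $\zeta_i+\zeta_j$. When one of the two entries is an $a$-entry and the other is a $b$-entry, this is (3.2). These are exactly the congruences for $W(B_l)/S_l$.

Choose a homogeneous basis $\sigma_1,\dots,\sigma_{2^l}$ of $\mathbb C[\zeta]^{S_l}$ over $\mathbb C[\zeta]^{W(B_l)}$. A function $z$ satisfying the congruences is then uniquely written as $z=\sum_tc_t\sigma_t$, where the $c_t$ are $R$-valued functions on $W/W'$.

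Suppose that a reflection $s$ moves a fiber $v$. Then $\gamma_s$ involves a variable whose entry has positive level on $v$. So the congruences inside $v$ disappear after localization at $(\gamma_s)$, and the matrix $(\sigma_t(\mu))_{\mu\in v}$ is invertible over $R_{(\gamma_s)}$. Since $\sigma_t(s\mu)\equiv\sigma_t(\mu)$ modulo $\gamma_s$, condition (3.1) gives $c_t(sv)\equiv c_t(v)$. Thus $c_t\in T'_\Omega$. ∎

Let $\mathcal Z_\Gamma$ be the $R$-algebra of functions on $\Gamma$ generated by the polynomials (1.1), evaluated at $(b+y\,|\,a+x)$. Put
$$\|\Omega\|=\sum_c c\,q_c,\qquad e_\Omega(\mu)=\prod_{\operatorname{lev}a_i=\operatorname{lev}b_j\ge1}(\tilde x_i-\tilde y_j)\quad(\mu\in\Omega).$$

**Proposition 3.3.** *For every $t\in T_\Omega$ there is an element of $\mathcal Z_\Gamma$ which equals $e_\Omega t$ on $\Omega$ and vanishes on all orbits $\Omega'\ne\Omega$ with $\|\Omega'\|\le\|\Omega\|$.*

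**Proof.** We first show that $\pi_{c,r}\in\mathcal Z_\Gamma$. Let $t_c=N-c$ in the case $\mathfrak{gl}$, and $t_c=c+\frac12$ in the case $\mathfrak{osp}$. Given $M$, choose a polynomial $f$ such that
$$f(t_c+u)\equiv u^r,\qquad f(t_{c'}+u)\equiv0\pmod{u^M}$$
for all other levels $c'$ occurring in $\Gamma$. In the case $\mathfrak{osp}$ we take $f$ even, which is possible because the $t_c$ are positive. The function $\sum f(a_i+x_i)-\sum f(b_j+y_j)$ lies in $\mathcal Z_\Gamma$ and agrees with $\pi_{c,r}$ modulo $\mathfrak m^M$. Submodules of $R^\Gamma$ are closed in the $\mathfrak m$-adic topology, so $\pi_{c,r}\in\mathcal Z_\Gamma$.

For a partition $\sigma$, let $s^{(c)}_\sigma\in\mathcal Z_\Gamma$ be obtained from the Schur function $s_\sigma$ by substituting $\pi_{c,r}$ for the $r$th power sum. Its values are the supersymmetric Schur polynomials $s_\sigma(x^{(c)}/{-y^{(c)}})$.

We use two properties of these polynomials in $p+q$ variables ([2]; see also [13, (4.1) and Corollary 5.2]). They vanish if $\sigma_{p+1}>q$. If $\sigma$ is obtained from the rectangle $(q^p)$ by attaching a partition $\alpha$ with at most $p$ parts on the right, and the conjugate of a partition $\beta$ with at most $q$ parts below, then
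$$s_\sigma(x/{-y})=s_\alpha(x)\,s_\beta(-y)\prod_{i,j}(x_i-y_j).\tag{3.4}$$

For each $c\ge1$ take such a partition $\sigma(c)$ for the rectangle $(q_c^{p_c})$. Consider the products
$$g\cdot\prod_{c\ge1}s^{(c)}_{\sigma(c)},\tag{3.5}$$
where $g$ is a monomial in the $\pi_{0,r}$. By (3.4), their restrictions to $\Omega$ span $e_\Omega T_\Omega$ over $R$.

If $\Omega'\ne\Omega$ and $\|\Omega'\|\le\|\Omega\|$, then $q_c(\Omega')<q_c$ for some $c\ge1$. Since the central character is the same, also $p_c(\Omega')<p_c$. Hence $s^{(c)}_{\sigma(c)}$ vanishes on $\Omega'$. ∎

**Corollary 3.4.** *One has $\mathcal G_\Gamma\subset\mathcal Z_\Gamma$.*

**Proof.** Order the orbits so that $\|\Omega\|$ is nondecreasing. Let $z\in\mathcal G_\Gamma$, and let $\Omega$ be the first orbit on which $z$ is nonzero. By (3.2), for $\mu\in\Omega$ the value $z(\mu)$ is divisible by every factor of $e_\Omega(\mu)$, and hence by their product.

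For each congruence inside $\Omega$, the two values of $e_\Omega$ are congruent and are prime to the modulus. So $z/e_\Omega$ satisfies these congruences, and it belongs to $T_\Omega$ by Lemma 3.2.

Subtract from $z$ the element given by Proposition 3.3. The generators of $\mathcal Z_\Gamma$ satisfy (3.1) and (3.2), so the difference again lies in $\mathcal G_\Gamma$. It vanishes on $\Omega$ and on all earlier orbits, and we finish by induction. ∎

## 4. The deformed center

Let $\Delta_R(\mu)$ be the Verma module over $R$ with shifted highest weight $(b+y\,|\,a+x)$. Each $P(\lambda)$ lifts to a projective module $P_R(\lambda)$ of the deformed category $\mathcal O$, with the same Verma multiplicities. If $M$ has a Verma flag, then $\operatorname{Hom}(P_R(\lambda),M)$ is a free $R$-module of finite rank, and its formation commutes with extension of scalars.

For Lie algebras these facts are proved in [10, 16]. They carry over to $\mathfrak g$ by Frobenius reciprocity: the module $P_R(\lambda)$ is a summand of a module induced from a deformed projective $\mathfrak g_{\bar0}$-module, and restriction to $\mathfrak g_{\bar0}$ preserves Verma flags.

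Let $P_{\Gamma,R}$ be the lift of $P_\Gamma$, and put $B_{\Gamma,R}=\operatorname{End}(P_{\Gamma,R})$. Over the fraction field of $R$, the Verma modules are simple and have distinct central characters. So $B_{\Gamma,R}$ becomes a product of matrix algebras indexed by $\Gamma$.

A central element $z$ of $B_{\Gamma,R}$ therefore acts on $\operatorname{Hom}(P_{\Gamma,R},\Delta_R(\mu))$ by a scalar $z(\mu)\in R$, and these scalars determine $z$. In these terms, $\mathcal Z_\Gamma$ is the image of $R\otimes\mathrm Z(\mathfrak g)$.

**Theorem 4.1.** *One has $\mathcal Z_\Gamma=\mathrm Z(B_{\Gamma,R})=\mathcal G_\Gamma$.*

**Proof.** By Corollary 3.4, it suffices to verify (3.1) and (3.2) for a central element $z$.

Let $\gamma$ be the modulus of the congruence, and let $\Bbbk$ be the residue field of $R_{(\gamma)}$. Suppose that $\Delta_\Bbbk(\mu)$ and $\Delta_\Bbbk(\nu)$ have a common composition factor $L$ with $\operatorname{Hom}(P_{\Gamma,\Bbbk},L)\ne0$. Then $z(\mu)\equiv z(\nu)$ modulo $\gamma$. We find such a factor from the Jantzen sum formula given by (1.2) over $R_{(\gamma)}$.

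Let $\gamma=\gamma_s$ and $s\mu<\mu$. The sum formula shows that $\Delta_\Bbbk(s\mu)$ is simple and occurs in $\Delta_\Bbbk(\mu)$. It receives a nonzero map from $P_{\Gamma,\Bbbk}$ because $s\mu\in\Gamma$. This proves (3.1).

Now let $\gamma=\tilde x_i-\tilde y_j$, and let $\beta$ be the corresponding positive isotropic root. For $\nu\in\mu+\mathbb Z\beta$ put $\theta(\nu)=\operatorname{ch}\Delta(\nu)/(1+e^{-\beta})$. The sum formula reads
$$\sum_{k\ge1}\operatorname{ch}\Delta^k_\Bbbk(\nu)=\theta(\nu-\beta).$$
It gives $\theta(\nu)=\operatorname{ch}L_\Bbbk(\nu)-\sum_{k\ge2}\operatorname{ch}\Delta^k_\Bbbk(\nu)$. Applied to $\nu+\beta$, it also shows that $\theta(\nu)$ is a sum of characters of modules. Hence $\theta(\nu)=\operatorname{ch}L_\Bbbk(\nu)$.

Thus $\Delta_\Bbbk(\mu)$ has two composition factors. One is shared with $\Delta_\Bbbk(\mu+\beta)$ and the other with $\Delta_\Bbbk(\mu-\beta)$.

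Let $\lambda$ be the basic weight in $K(\mu)$. By Proposition 2.2, the module $P_\Bbbk(\lambda)$ has a nonzero map to $\Delta_\Bbbk(\mu)$. It has none to the neighboring Verma module of greater height. So it has a nonzero map to the factor shared with $\Delta_\Bbbk(\mu^{ij})$. This proves (3.2). ∎

## 5. A multiplicity bound

Fix a basic weight $\lambda$. For $M\in\mathcal O$, let $\tau M$ be the sum of the images of all maps $P(\nu)\to M$, where $\nu$ is basic and $\operatorname{ht}\nu<\operatorname{ht}\lambda$. Put
$$\ell(M)=[M/\tau M:L(\lambda)].$$
The functor $M\mapsto M/\tau M$ is right exact. Hence $\ell$ is additive on direct sums, subadditive on extensions, and does not increase on passing to a quotient. It vanishes on small modules.

Our aim is the following inequality.

**Theorem 5.1.** *One has $\ell(P(\lambda))\le|K(\lambda)|$.*

We keep the notation $\lambda^0,\Phi,r$ of Section 2. Let $k$ be the number of entries $b_j$ of level $<\kappa$. Write $\lambda^0=(u,\nu^0)$, where $u=(b_1,\dots,b_{n-k})$.

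Let $\mathfrak g'$ be the subalgebra $\mathfrak{gl}(k|m)$ or $\mathfrak{osp}(2m+1|2k)$ associated with the last $k$ vectors $\delta_j$ and all the $\varepsilon_i$. The preceding results apply to $\mathfrak g'$, and $\nu^0$ is a basic weight for it.

For an $(n-k)$-tuple $v$ and a $\mathfrak g'$-module $Y$, let $I(v,Y)$ be the module induced from the parabolic subalgebra $\mathfrak g'+\mathfrak b$. We normalize it so that $I(v,\Delta(\nu))=\Delta(v,\nu)$. By Frobenius reciprocity, $I(v,P(\nu))$ has simple top $L(v,\nu)$, so it is a quotient of $P(v,\nu)$.

Put $Y^0=\Delta(\nu^0)$ in the case $\mathfrak{gl}$, and $Y^0=P(\nu^0)$ in the case $\mathfrak{osp}$. Let $X=I(u,Y^0)$, and let $d$ be the ratio of the lengths of the Verma flags of $P(\lambda^0)$ and $X$.

**Lemma 5.2.** *In the case $\mathfrak{osp}$ the module $X$ is self-dual. In particular, its socle is $L(\lambda^0)$.*

**Proof.** There is a natural map $\psi_Y:I(u,Y)\to I(u,Y^\vee)^\vee$ which is the identity on $Y$. Both sides are exact in $Y$, and $Y^0$ is self-dual. So it suffices to show that $\psi_Y$ is invertible for each Verma module $Y=\Delta(\nu)$ in the flag of $Y^0$. All entries of such a weight $\nu$ are $\pm\frac12$.

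The canonical map $\Delta(u,\nu)\to\Delta(u,\nu)^\vee$ is $\psi_Y$ followed by the map induced by $Y\to Y^\vee$. Regard $(u,\nu)$ as variable, and compare (1.2) for $\mathfrak g$ and for $\mathfrak g'$. The second map accounts exactly for the factors indexed by the roots of $\mathfrak g'$. So on each weight space $\det\psi_Y$ is the product of the remaining factors.

These factors are indexed by the roots $\delta_j\pm\delta_{j'}$ $(j<j')$, $\delta_j$ and $\delta_j\pm\varepsilon_i$, with $j\le n-k$. We have $b_1\le\dots\le b_{n-k}\le-\frac32$, while all other entries are $\pm\frac12$. Hence $((u,\nu),\alpha)\le0$ for the non-isotropic roots $\alpha$ in this list, all of which have $(\alpha,\alpha)>0$. Also $((u,\nu),\beta)\ne0$ for the isotropic ones. So no factor vanishes. ∎

**Lemma 5.3.** *One has $\ell(\Phi P(\lambda^0))\le d\,\ell(\Phi X)$.*

**Proof.** In the case $\mathfrak{gl}$ the module $P(\lambda^0)$ is filtered by the $d$ Verma modules $\Delta(\mu)$ with $\mu\in W\lambda^0$. Each of them contains $X=\Delta(\lambda^0)$ with a small quotient. The assertion follows from the exactness of $\Phi$ and the properties of $\ell$.

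In the case $\mathfrak{osp}$ write $P=P(\lambda^0)$, $L=L(\lambda^0)$ and $\Omega=W\lambda^0$. This orbit consists of all weights of minimal height in its block, so we may take $\Gamma=\Omega$.

The algebra $\operatorname{End}P_R(\lambda^0)$ is commutative, because the Verma flag is multiplicity free. By Theorem 4.1 and Lemma 3.2 it equals $T_\Omega$. Therefore $\operatorname{End}P$ is free of rank $2^{m+k}$ over
$$D=T'_\Omega/\mathfrak mT'_\Omega .$$
By (3.3), $D$ is the cohomology ring of a partial flag variety. So it is a local Gorenstein algebra, and its dimension is $d$. Let $D_+$ be its maximal ideal, and let $\omega$ span its socle.

Every element of $T'_\Omega$ is constant on the weights of the Verma flag of $X$. It therefore acts by a scalar on the torsion-free module $I(u,P_R(\nu^0))$. Hence $D_+X=0$, and we have two surjections
$$P/D_+P\to X,\qquad P/D_+P\to\omega P .\tag{5.1}$$

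The multiplicity of $L$ is $2^{m+k}$ in all three modules. For $X$ this is the length of its Verma flag. For the other two it follows from the freeness of $\operatorname{End}P$ over $D$.

Both $X$ and $\omega P\subset P$ have socle $L$. So both kernels in (5.1) equal the largest submodule of $P/D_+P$ in which $L$ does not occur. Thus $\omega P\cong X$.

Now let $\nu$ be any antidominant weight. Put $E=\operatorname{Hom}(P(\nu),P)$ and $e=[X:L(\nu)]$. Then $\dim\omega E=e$, while $\dim E=de$ by Lemma 1.1(i).

Choose $e$ elements of $E$ whose multiples by $\omega$ are linearly independent. The resulting map $D^e\to E$ is injective on the socle, so it is injective. By comparison of dimensions it is bijective. Hence
$$[P/D_+P:L(\nu)]=\dim E/D_+E=e .$$
This shows that the first map in (5.1) has a small kernel.

Finally, a composition series of $D$ gives a filtration of $P$ whose $d$ layers are quotients of $P/D_+P$. Applying $\Phi$ and $\ell$, we get the assertion. ∎

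**Proof of Theorem 5.1.** Filter $V$ as a module over $\mathfrak g'+\mathfrak b$ and use the tensor identity. We find that $F_cI(v,Y)$ is filtered by $I(v,F_cY)$ and by the modules $I(v',Y)$, where $v'$ is obtained from $v$ by moving one entry from level $c+1$ to level $c$.

Consequently, $\Phi X$ is filtered by $I(u,\Phi Y^0)$ and by modules $I(v,\Phi'Y^0)$ with $v\ne u$, where $\Phi'$ is a subword of $\Phi$. The functors in $\Phi$ are applied in increasing order of $c$, so each entry of $u$ moves at most once. In particular, all entries of $v$ have level $\ge\kappa-1$.

We claim that $\ell(I(v,\Phi'Y^0))=0$ for $v\ne u$. The module $\Phi'Y^0$ is a quotient of $\Phi'P(\nu^0)$. The flag of the latter has only admissible weights of height 0. So by Lemma 2.1(i) it is a sum of modules $P(\nu)$ with $\nu$ basic of height 0, and it suffices to treat $I(v,P(\nu))$.

Let $v^-$ be the increasing rearrangement of $v$. Induction in stages, applied to the usual embeddings of Verma modules for $\mathfrak{gl}(2)$, embeds $I(v^-,P(\nu))$ into $I(v,P(\nu))$ with a small quotient.

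The $b$-entries of $\nu$ have level $\le\kappa-1$, so the weight $(v^-,\nu)$ is antidominant. It is basic, because in the case $\mathfrak{gl}$ the tuple $v$ has no entries of level 0. Its height is smaller than $\operatorname{ht}\lambda$. Since $I(v^-,P(\nu))$ is a quotient of $P(v^-,\nu)$, the claim follows.

The Verma flag of the remaining module $I(u,\Phi Y^0)$ is indexed by the height-preserving sequences of moves which start in the flag of $X$. By $W$-symmetry, all points of $W\lambda^0$ are the start of equally many such sequences. So the proof of Proposition 2.2 shows that this flag has length $r|K(\lambda)|/d$.

The weights of this flag lie in $K(\lambda)$, and by Proposition 2.2 each of the corresponding Verma modules contains $L(\lambda)$ once. Together with Lemma 5.3 this gives
$$r\,\ell(P(\lambda))\le\ell(\Phi P(\lambda^0))\le d\,\ell(\Phi X)\le d\,[I(u,\Phi Y^0):L(\lambda)]=r\,|K(\lambda)| .$$
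The theorem is proved. ∎

**Corollary 5.4.** *One has $\dim\mathrm Z(B_\Gamma)\le|\Gamma|$.*

**Proof.** Order the basic weights in $\Gamma$ so that the height is nondecreasing. Suppose that a central element vanishes on all the $P(\nu)$ preceding $P(\lambda)$. It commutes with the maps $P(\nu)\to P(\lambda)$, so it annihilates $\tau P(\lambda)$. Its restriction to $P(\lambda)$ therefore lies in
$$\operatorname{Hom}\bigl(P(\lambda)/\tau P(\lambda),\,P(\lambda)\bigr).$$
Since $P(\lambda)$ is the injective hull of $L(\lambda)$, this space has dimension $\ell(P(\lambda))\le|K(\lambda)|$. It remains to sum over the classes in $\Gamma$. ∎

## 6. The center of the category $\mathcal O$

The congruences in Definition 3.1 are homogeneous, so $\mathcal G_\Gamma/\mathfrak m\mathcal G_\Gamma$ is graded by $\deg x_i=\deg y_j=1$. Put $[k]!=\prod_{i=1}^k(1-t^i)/(1-t)$.

**Theorem 6.1.** *For every truncation the homomorphism $\mathrm Z(\mathfrak g)\to\mathrm Z(B_\Gamma)$ is surjective, and*
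$$\mathrm Z(B_\Gamma)\cong\mathcal G_\Gamma/\mathfrak m\mathcal G_\Gamma,\qquad\dim\mathrm Z(B_\Gamma)=|\Gamma| .$$
*To obtain a basis, take for each orbit $\Omega\subset\Gamma$ any set of products (3.5) whose restrictions to $\Omega$ form an $R$-basis of $e_\Omega T_\Omega$. The Poincaré polynomial is*
$$\sum_{\Omega\subset\Gamma}t^{\,\sum_{c\ge1}p_cq_c}\ \frac{[m]!\,[n]!}{\prod_{c\ge0}[p_c]!\,[q_c]!}\ \Theta_\Omega(t),\tag{6.1}$$
*where $\Theta_\Omega=1$ in the case $\mathfrak{gl}$, and in the case $\mathfrak{osp}$*
$$\Theta_\Omega(t)=\prod_{i=p_0+1}^{m}(1+t^i)\prod_{j=q_0+1}^{n}(1+t^j)\prod_{l=1}^{p_0+q_0}(1+t^l).$$

**Proof.** Consider the map of free $R$-modules
$$B_{\Gamma,R}\to\operatorname{Hom}_R(B_{\Gamma,R},B_{\Gamma,R}),\qquad z\mapsto[z,\cdot\,].$$
Over the fraction field its kernel has dimension $|\Gamma|$. Modulo $\mathfrak m$ its kernel is $\mathrm Z(B_\Gamma)$, which has dimension at most $|\Gamma|$ by Corollary 5.4. So the rank of the map does not drop modulo $\mathfrak m$.

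In suitable bases its matrix is then diagonal with entries 1 and 0. Hence $\mathrm Z(B_\Gamma)=\mathrm Z(B_{\Gamma,R})/\mathfrak m\mathrm Z(B_{\Gamma,R})$. The first assertions now follow from Theorem 4.1.

The proof of Corollary 3.4 gives a filtration of $\mathcal G_\Gamma$ whose layers are the free modules $e_\Omega T_\Omega$. The restrictions of the products (3.5) span such a layer, so they contain a basis of it by Nakayama's lemma. This gives the asserted basis.

Formula (6.1) follows from (3.3), Lemma 3.2 and the Poincaré polynomials of $W/W'$ and $W(B_l)/S_l$. ∎

**Theorem 6.2.** *Let $\mathfrak g$ be $\mathfrak{gl}(n|m)$ or $\mathfrak{osp}(2m+1|2n)$. For every $z\in\mathrm Z(\mathcal O)$ and every $M\in\mathcal O$, there is an element of $\mathrm Z(\mathfrak g)$ which acts on $M$ as $z$ does. Consequently (0.2) holds, and*
$$\mathrm Z(\mathcal O_\chi)=\varprojlim_\Gamma\mathrm Z(B_\Gamma).$$
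*If $\chi$ is atypical, the map $\mathrm Z(\mathfrak g)\to\mathrm Z(\mathcal O_\chi)$ is not surjective.*

**Proof.** By the Chinese remainder theorem we may assume that $M\in\mathcal O_\chi$. By Lemma 1.1(iii), $M$ is a subquotient of a finite sum of modules $P(\lambda)$ with $\lambda$ antidominant.

In the case $\mathfrak{gl}$ choose $N$ larger than all entries of these weights. In both cases the weights are then basic, and they belong to $\Gamma$ if $H$ is large.

The action of $z$ on $P_\Gamma$ is central in $B_\Gamma$. By Theorem 6.1 it is the action of some $f\in\mathrm Z(\mathfrak g)$. The natural transformation $z-f$ vanishes on sums of copies of $P_\Gamma$, hence on their subquotients, and so on $M$.

Conversely, a compatible family of elements of the algebras $\mathrm Z(\mathfrak g)/\operatorname{Ann}M$ defines an endomorphism of the identity functor. This proves (0.2). The annihilators of the modules $P_\Gamma$ are cofinal among those of the modules in $\mathcal O_\chi$, which gives the second formula.

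For atypical $\chi$ the numbers $|\Gamma|$ are unbounded, and the transition maps are surjective. So the limit has uncountable dimension, while $\mathrm Z(\mathfrak g)$ has countable dimension. ∎

**Examples.** For an atypical block of $\mathfrak{gl}(1|1)$, formula (6.1) gives $1+(H+1)t$. This agrees with the center of the zigzag algebra with $H+1$ vertices.

For the principal block of $\mathfrak{osp}(3|2)$ it gives
$$(1+t)(1+t^2)+H\,t(1+t)^2 .$$
When $H=0$, the center is $\mathbb C[\xi]/(\xi^4)$, where $\xi$ is the class of $\tilde x_1-\tilde y_1$. This is also the class of $(a_1+x_1)^2-(b_1+y_1)^2$. Hence the quadratic Casimir element has a Jordan block of size 4 on $P(-\frac12\,|\,\frac12)$.

**Remark.** The proof for $\mathfrak{osp}(2m+1|2n)$ uses the absence of zero entries, in Lemmas 1.1 and 2.1. We have not been able to extend the argument to $\mathfrak{osp}(2m|2n)$, where such entries occur. No knowledge of the irreducible characters, as obtained in [1, 5], was needed in either of our two cases.
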